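\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Near}{\mathrm{Near}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\algbox}[1]{\begin{center}\fbox{\parbox{0.95\linewidth}{#1}}\end{center}}

\title{Tight Bounds for Deterministic Fully Dynamic $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-center clustering of a set of at most $n$ points that changes
by insertions and deletions. The metric is arbitrary and is accessed through
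distance queries. Randomized algorithms maintain a constant-factor
approximation in $\tilde O(k)$ time per update, provided the metric is fixed
in advance.

Bateni et al.\ (SODA 2023) asked what can be achieved against an adversary
that also chooses the metric adaptively, and in particular by deterministic
algorithms. They determined the best ratio for $\tilde O(k)$ update time when
$k=O(\sqrt{\log n/\log\log n})$. For larger $k$ their bounds diverge: at
$k=\sqrt n$ they place the ratio between a constant and $O(\log n/\log\log n)$.

We settle the question for every $k$ by improving both bounds. For any update
time $T\ge ck\log^2 n$, where $c$ is an absolute constant, the optimal
deterministic ratio is $\Theta(\min\{k,\,1+\log n/\log T\})$. The upper bound
holds for worst-case time and does not depend on the aspect ratio, while the
lower bound holds for the amortized number of queries. In particular, for
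$k\ge n^{\varepsilon}$ a deterministic algorithm maintains an
$O(1/\varepsilon)$-approximation in $O(k\log^2 n)$ time per update, changing
$O(1)$ centers each time.
\end{abstract}

\section{Introduction}

Let $P$ be a set of at most $n$ points in a metric space with distance
function $d$. The set is initially empty, and each \emph{update} inserts or
deletes one point. After every update we must hold a set $C\subseteq P$ of at
most $k$ \emph{centers}. Its \emph{cost} is $\max_{v\in P}d(v,C)$, and $\OPT$
denotes the least possible cost. An algorithm has \emph{ratio} $\gamma$ if its
cost is always at most $\gamma\cdot\OPT$. It learns the metric only by asking
for distances between pairs of points. Any bounded ratio requires $\Omega(k)$
time per update~\cite{BEFHJMW23}, and we ask how small the ratio can be for a
deterministic algorithm whose update time is close to this minimum.

The difficulty is the accumulation of error. A randomized algorithm can find a
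point in each large cluster by sampling. A deterministic algorithm cannot,
since every point it picks may turn out to be isolated. The usual substitute
is to split the points into small blocks, examine all pairs within each block,
keep a few representatives, and repeat on the representatives. Each round
moves a point by $O(\OPT)$. With $\tilde O(k)$ queries per point, the blocks
are only polylogarithmically larger than $k$. Repeating with blocks of this
size takes about $\log(n/k)/\log\log n$ rounds, and the movements add up.

Ajtai, Feldman, Hassidim and Nelson~\cite{AFHN15} studied this phenomenon for
finding a maximum with imprecise comparisons. Their algorithm plays
round-robin tournaments in blocks, replaces each block by a small set that
covers it with error one, and recurses with larger blocks as the survivors
become fewer. Their lower bound answers comparisons according to degrees in
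the comparison graph, and only at the end defines the hidden values, as
distances in that graph. We take both ideas to metric spaces, with the
diameter of an unknown cluster in the role of the imprecision.

Deterministic guarantees matter in the dynamic setting because the input may
depend on earlier outputs. Bateni, Esfandiari, Fichtenberger, Henzinger,
Jayaram, Mirrokni and Wiese~\cite{BEFHJMW23} asked for the best update times
and ratios against adaptive adversaries, including \emph{metric-adaptive}
ones, which fix a distance only when it is queried. For every $B\ge2$ they gave
a deterministic algorithm with amortized update time $O(kB\log n\log\Phi)$,
where $\Phi$ is the aspect ratio of the metric. They also proved a lower bound
for update time $T$. The two bounds on the ratio are
\[
O\!\left(\min\left\{k,\frac{\log(n/k)}{\log B}\right\}\right)
\qquad\text{and}\qquad
\Omega\!\left(\min\left\{k,\frac{\log n}{k\log T}\right\}\right).
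\]
For update time $\tilde O(k)$ these agree when
$k=O(\sqrt{\log n/\log\log n})$. Beyond this range they leave two gaps. The
lower bound never exceeds $\sqrt{\log n/\log T}$, and for $k=\sqrt n$, say,
the algorithm needs an extra factor $n^{\Omega(1)}$ in time to reach a
constant ratio.

\subsection{Our results}

We close both gaps. For every $\Delta\ge k+\log n$ we give a deterministic
algorithm with ratio $O(1+\log n/\log\Delta)$ and worst-case update time
$O((\Delta+k\log k)\log n)$ (Theorem~\ref{thm:main}). It changes $O(1)$
centers per update and also estimates $\OPT$ within the same ratio. The base
of the logarithm in the ratio is now essentially the whole update time, where
previously it was the update time divided by $k$. Thus $k\ge n^\varepsilon$
gives ratio $O(1/\varepsilon)$ in time $O(k\log^2n)$.

We then show that a deterministic algorithm making $T\ge k$ queries per
update on average has ratio $\Omega(\min\{k,\log n/\log T\})$
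(Theorem~\ref{thm:lb}). Ratio $O(k)$ is easy to achieve when $k$ is small, so
for all $k$ and all $T\ge ck\log^2n$ the optimal ratio is
\[
\Theta\!\left(\min\left\{k,\ 1+\frac{\log n}{\log T}\right\}\right).
\]
For estimating $\OPT$ the optimal ratio is $\Theta(1+\log n/\log T)$
(Corollary~\ref{cor:tight}). Table~\ref{tab:results} shows the case of nearly
optimal update time.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
 & general $k$ & $k=\log n$ & $k=\sqrt n$\\
\hline
Upper bound of \cite{BEFHJMW23} &
$O(\min\{k,\frac{\log(n/k)}{\log\log n}\})$ &
$O(\frac{\log n}{\log\log n})$ & $O(\frac{\log n}{\log\log n})$\\
\hline
Lower bound of \cite{BEFHJMW23} &
$\Omega(\min\{k,\sqrt\Lambda\})$ &
$\Omega\big((\frac{\log n}{\log\log n})^{1/2}\big)$ & $\Omega(1)$\\
\hline
This paper & $\Theta(\min\{k,\Lambda\})$ &
$\Theta(\frac{\log n}{\log\log n})$ & $\Theta(1)$\\
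\hline
\end{tabular}
\caption{\small Deterministic ratios for update time
$k\cdot\mathrm{polylog}(n)$ and polynomial aspect ratio, where
$\Lambda=\log n/\log(k\log n)$. The second row includes the improvement
obtained by padding an instance for smaller $k$ with distant points.}
\label{tab:results}
\end{table}

Our algorithm rests on a deterministic substitute for a random sample, which
we call a \emph{net}: a small set that comes close to every large cluster.
Block recursion yields a net whose error grows by one cluster diameter per
round. The main new step prevents this growth during the early rounds, which
are the expensive ones. We use the distances between representatives only to
decide which original points to compare. Each original point then either
discovers many nearby points, or discovers all the surviving members of its
own cluster in its block. In the second case we choose the next
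representatives from these directly measured distances, and the error returns
to its previous value. This reduces the number of points by a factor
$k^{\Omega(1)}$ with constant error and $O(k)$ work per point. After that we
can afford blocks that are polynomially larger than $k$.

To handle updates we build nets at logarithmically many levels, in the
background. Each level passes to the next the points that its net serves
worst. These points also certify a lower bound on $\OPT$, and there are too
many of them to be deleted before the level is rebuilt.

For the lower bound, the adversary keeps its answers supported on a graph of
small degree. After seeing the centers, it picks a point far from all of them
in this graph and arranges the metric in layers around that point. No center
lies in the inner layers, so no factor of $k$ is lost.

\subsection{Related Work}

Gonzalez~\cite{Gonzalez85} gave a static $2$-approximation in $O(nk)$ time,
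and Charikar et al.~\cite{CCFM04} handled insertions. Against an oblivious
adversary, Chan, Guerquin and Sozio~\cite{CGS18} maintained a
$(2+\varepsilon)$-approximation in $\tilde O(k^2)$ time per update, which
Bateni et al.~\cite{BEFHJMW23} improved to $\tilde O(k)$. Grilnberger and
Skarlatos~\cite{GS26} obtained a constant ratio in $\tilde O(k)$ time when the
updates are adaptive but the metric is fixed. These fully dynamic algorithms
are all randomized. Moretti et al.~\cite{MPPP26} gave deterministic algorithms
for points whose deletion times are known on arrival.

Forster and Skarlatos~\cite{FS25} gave a deterministic constant-factor
algorithm with constant recourse, and its update time was reduced to
$O(n\log n)$ in~\cite{GS26}. We run their algorithm on a subset of
$O(k\log n)$ points. Lemma~\ref{lem:small} is theirs, and we include a proof of
the form that we need. Lemma~\ref{lem:tree} is a simplified version of the
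$O(k)$-approximation of~\cite{BEFHJMW23}.

Peeling off well-served points in levels is due to Mettu and
Plaxton~\cite{MP04}. It was made dynamic, using random samples,
in~\cite{BCLP23} and applied to $k$-center in~\cite{BCFLP25}. Rebuilding in the
background is a standard technique~\cite{Overmars83}. Hierarchies of blocks
were used for static deterministic clustering by Guha et al.~\cite{GMMO00} and
by Costa and Farokhnejad~\cite{CF25}, with error respectively exponential and
linear in the depth.

Our nets are approximate versions of the density nets of Chan, Dinitz and
Gupta~\cite{CDG06}. When all distances are $0$ or $1$, finding one is the
frequent elements problem of Misra and Gries~\cite{MG82}. The greedy packing
in Lemma~\ref{lem:pack} is standard~\cite{STA97,CDG06}. The way groups grow in
Lemma~\ref{lem:cover} follows the spanner construction of Baswana and
Sen~\cite{BS07}, derandomized in~\cite{RTZ05}. Looking for near neighbors among
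the neighbors of neighbors is a well-known heuristic~\cite{DCL11}.

The adversary in Section~\ref{sec:lb} answers by shortest paths and makes
their edges permanent, as in Chang's lower bound for the
$1$-median~\cite{Chang22}. Deleting heavily queried points, and testing the
output against several consistent metrics, come from~\cite{BEFHJMW23}.

\section{Notation}

For sets $A,B$ we write $d(A,B)$ for the least distance between a point of $A$
and a point of $B$, and $\diam(A)$ for the largest distance within $A$. The
distance to the empty set is infinite. Distinct points may be at distance
zero, so we may make \emph{copies} of a point. The ``$m$ nearest points'' of a
set means the whole set if it has fewer than $m$ points. Ties are broken
arbitrarily, and such subsets are found by linear-time
selection~\cite{BFPRT73}. The \emph{fibers} of a map $f$ are the nonempty sets
$f^{-1}(y)$.

A distance query, an arithmetic operation and a comparison each take unit
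time. As in~\cite{BEFHJMW23}, a query may involve any two points inserted so
far, including deleted ones. The dynamic algorithms are given $k$ and the
bound $n\ge\max\{k,2\}$. A point that is inserted again counts as a new point.
We write $P_t$ and $\OPT_t$ for the point set and the optimum after $t$
updates, with $P_t=\emptyset$ for $t\le0$. An \emph{estimate with ratio
$\gamma$} is a number between $\OPT$ and $\gamma\cdot\OPT$.

We use $\log$ for the binary logarithm, and $\tilde O$ hides factors
polylogarithmic in $n$ and $\Phi$. The parameters $K$, $\Delta$ and $T$ are
integers. All implicit constants are absolute.

\section{Finding Nets}

This section concerns a fixed set $X$ of $n$ points and an integer $K\ge2$.

\begin{definition}
A set $S\subseteq X$ is an \emph{$(\alpha,K)$-net} of $X$ if
$d(W,S)\le\alpha\cdot\diam(W)$ for every $W\subseteq X$ with $|W|>n/K$. We
call $\alpha$ the \emph{error} of the net.
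\end{definition}

A net serves most points nearly as well as any $k$ centers do, even centers
outside $X$.

\begin{lemma}\label{lem:serve}
Let $S$ be an $(\alpha,K)$-net of $X$, and let $Z$ be any nonempty set of at
most $k$ points of the metric space. Then all but at most $kn/K$ points
$v\in X$ satisfy $d(v,S)\le(2\alpha+2)\,d(v,Z)$.
\end{lemma}
\begin{proof}
For $z\in Z$, let $W_z$ be the $\floor{n/K}+1$ points of $X$ nearest to $z$,
and let $r_z$ be their largest distance from $z$. Since $\diam(W_z)\le2r_z$,
we have $d(z,S)\le(2\alpha+1)r_z$. At most $n/K$ points of $X$ are at distance
less than $r_z$ from $z$. Exclude these points for each $z$. If $v$ is not
excluded and $z$ is its nearest point of $Z$, then
$d(v,S)\le d(v,z)+(2\alpha+1)r_z\le(2\alpha+2)\,d(v,z)$.
\end{proof}

We will choose representatives by the following greedy rule.

\begin{lemma}\label{lem:pack}
Suppose that each point $v$ of a set $V$ has a list $L(v)$ of exactly $a\ge1$
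points from a set $B$, and let $\rho(v)=\max_{u\in L(v)}d(v,u)$. In time
$O(|B|+|V|(a+\log|V|))$ one can find $f:V\to V$ such that $f\circ f=f$,
$|f(V)|\le|B|/a$, and $d(v,f(v))\le2\rho(v)$ for all $v$.
\end{lemma}
\begin{proof}
Process $V$ in nondecreasing order of $\rho$. If $L(v)$ is disjoint from the
lists of all previously selected points, select $v$ and put $f(v)=v$.
Otherwise let $f(v)$ be a selected point $u$ whose list meets $L(v)$. Then
$d(v,u)\le\rho(v)+\rho(u)\le2\rho(v)$. The selected lists are disjoint, so
there are at most $|B|/a$ of them. Each test takes $O(a)$ time if we mark the
points of a selected list with its owner.
\end{proof}

\begin{corollary}\label{cor:prune}
Given a $(\beta,K)$-net $S$ of $X$, one can find a $(3\beta+2,K)$-net with
fewer than $K$ points in time $O(n|S|)$.
\end{corollary}
\begin{proof}
For $y\in S$, let $L(y)$ be the $\floor{n/K}+1$ points of $X$ nearest to $y$.
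Apply Lemma~\ref{lem:pack} and return $f(S)$, which has fewer than $K$ points.
Let $|W|>n/K$ and $\tau=\diam(W)$, and take $y\in S$ within $\beta\tau$ of
$W$. All of $W$ is within $(\beta+1)\tau$ of $y$, so
$\rho(y)\le(\beta+1)\tau$. Hence $d(W,f(y))\le\beta\tau+2(\beta+1)\tau$.
\end{proof}

\subsection{One Unit of Error per Round}

Our first algorithm, \texttt{Cover} (Figure~\ref{fig:cover}), is the analogue
of the recursion in~\cite{AFHN15}. Each round examines all pairs within
batches, takes a greedy cover, and adds one to the error.

\begin{figure}[ht]
\algbox{
\underline{Algorithm \texttt{Cover}$(X,K,s)$}:
\texttt{// Returns an $(h,K)$-net.}
\begin{enumerate}
\item Set $h=\floor{\log_sn}+1$, $D=2s\ceil{1+\ln n}$ and
$b=\floor{n/(KhD)}$. Let $i=0$, and let $f_0$ be the identity on $X$.
\item \textbf{while} $s^i\le b$:
\begin{enumerate}
\item Cut each fiber $f_i^{-1}(y)$ into as few \emph{chunks} of at most $s^i$
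points as possible. Call $y$ the \emph{leader} of these chunks.
\item List $X$ chunk by chunk, and deal the points cyclically into $b$ batches.
\item For each $v\in X$, consider the chunks that meet the batch of $v$, and
list the $D$ whose leaders are nearest to $v$.
\item Until every list contains a selected chunk, select a chunk that occurs
in the most lists not yet containing one.
\item Let $f_{i+1}(v)$ be the leader of a selected chunk in the list of $v$.
Increment $i$.
\end{enumerate}
\item Return $f_i(X)$.
\end{enumerate}}
\caption{The algorithm \texttt{Cover}.}\label{fig:cover}
\end{figure}

\begin{lemma}\label{lem:cover}
For every integer $s\ge2$, one can find an $(O(1+\log n/\log s),K)$-net with
fewer than $K$ points in time $O(nKs\log^3(2n))$.
\end{lemma}
\begin{proof}
A chunk has at most $s^i\le b$ points, so the points of a batch lie in
distinct chunks. Each batch has between $KhD$ and $2KhD$ points. In particular
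the lists in Step 2(c) have exactly $D$ entries.

We show by induction that $|f_i(X)|\le n/s^i$. If this holds for $i$, then the
number $c$ of chunks satisfies $D\le c\le2n/s^i$. By averaging, each selection
in Step 2(d) hits at least a $D/c$ fraction of the remaining lists. The number
of selections is therefore at most
\[
(c/D)\ln n+1\le(c/D)(1+\ln n)\le n/s^{i+1}.
\]
The loop ends after $q\le h$ rounds, with $s^q\ge b+1>n/(KhD)$. So the output
has fewer than $KhD$ points.

For the error, let $|W|>n/K$ and $\tau=\diam(W)$. Put $W_0=W$, and let
$W_{i+1}$ consist of the points of $W_i$ whose batch in round $i$ contains at
least $D$ points of $W_i$. Each round discards at most $Db\le n/(Kh)$ points,
so $W_q\ne\emptyset$. We claim that $d(v,f_i(v))\le i\tau$ for $v\in W_i$. If
this holds for $i$ and $v\in W_{i+1}$, then the batch of $v$ meets $D$ distinct
chunks whose leaders are within $(i+1)\tau$ of $v$. Every leader in the list
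of $v$ is then this close, which proves the claim. Thus the output is an
$(h,K)$-net.

A round takes $O(nKhD)$ time. This includes Step 2(d), which takes $O(nD)$
time when the chunks are kept in buckets by their current counts. The total is
$O(nKh^2D)=O(nKs\log^3(2n))$. Corollary~\ref{cor:prune} reduces the size below
$K$ within the same time bound.
\end{proof}

\subsection{Compression with Constant Error}

We would like to take $s$ as large as $K$, but cannot afford to do so on all of
$X$. The algorithm \texttt{Compress} (Figure~\ref{fig:compress}) first reduces
the number of points by a factor of about $m$. It has two important features:
its error does not depend on $m$, and $m$ enters its cost additively with $K$.

\begin{figure}[ht]
\algbox{
\underline{Algorithm \texttt{Compress}$(X,K,m)$}:
\texttt{// Requires $m=4^t\le n$ with $t\ge1$.}
\begin{enumerate}
\item Order $X$ arbitrarily. Cut it into \emph{$i$-blocks} of $8^iK$
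consecutive points, the last possibly shorter, for each $0\le i\le t$. Let
$f_0$ be the identity, and let $\Near(v)=\emptyset$ for all $v$.
\item \textbf{for} $i=1,\ldots,t$ and each $i$-block $B$:
\begin{enumerate}
\item Query all distances within the set of representatives $R=f_{i-1}(B)$.
\item For $y\in R$, let $R(y)$ be the $m$ points of $R$ nearest to $y$, and let
$F(y)$ be the $m$ points of $f_{i-1}^{-1}(y)$ nearest to $y$. Put
$M(y)=\bigcup_{y'\in R(y)}F(y')$.
\item For $v\in B$, replace $\Near(v)$ by the $m$ points of
$\Near(v)\cup M(f_{i-1}(v))$ nearest to $v$.
\item For $v\in B$, let $L(v)$ be the $\min\{4^i,|B|\}$ points of $\Near(v)$
nearest to $v$. Define $f_i:B\to B$ by applying Lemma~\ref{lem:pack} to these
lists.
\end{enumerate}
\item Return $f_t$.
\end{enumerate}}
\caption{The algorithm \texttt{Compress}.}\label{fig:compress}
\end{figure}

\begin{lemma}\label{lem:compress}
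The algorithm \texttt{Compress} takes $O(n(K+m^3))$ time, and
$|f_t(X)|\le2n/m$. For every nonempty $W\subseteq X$, all but at most $n/K+2m$
points $v\in W$ satisfy $d(v,f_t(v))\le14\diam(W)$.
\end{lemma}
\begin{proof}
The blocks are nested, so all sets formed while processing $B$ lie in $B$.
Also $|M(y)|\ge\min\{m,|B|\}$. Indeed, the sets $F(y')$ are disjoint and
nonempty, so $|M(y)|<m$ forces $R(y)=R$ and forces each $F(y')$ to be a whole
fiber, in which case $M(y)=B$. Hence the lists in Step 2(d) have the stated
size.

We first bound the size and the time. By Lemma~\ref{lem:pack}, an $i$-block $B$
has $|f_i(B)|\le\max\{1,|B|/4^i\}\le2^iK$. Only the last block can have fewer
than $4^i$ points, so
\[
|f_i(X)|\le n/4^i+1\le2n/4^i .
\]
Both bounds also hold for $i=0$. In round $i$ we thus have
$|R|\le8\cdot2^{i-1}K$ in each block, and
\[
\sum_B|R|^2\le2^{i+2}K\cdot\frac{2n}{4^{i-1}}=\frac{32nK}{2^i}.
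\]
Step 2(a) and the computation of the sets $R(y)$ therefore take $O(nK)$ time
over all rounds. The remaining work is $O(m^2+\log(8^tK))$ per point in each of
the $t=O(\log m)$ rounds. This is $O(K+m^3)$ per point in total.

We now bound the error. Let $\tau=\diam(W)$. Call $v\in W$ \emph{crowded} if
the final set $\Near(v)$ consists of $m$ points within $7\tau$ of $v$. For a
crowded point the last list is $L(v)=\Near(v)$, so $d(v,f_t(v))\le14\tau$.
Note that $v$ is crowded if, in any round, $M(f_{i-1}(v))$ contains $m$ points
within $7\tau$ of $v$.

Let $W_0$ be the set of points of $W$ that are not crowded. Let $W_i$ consist
of the points of $W_{i-1}$ whose $i$-block contains at least $4^i$ points of
$W_{i-1}$. We prove by induction that
\begin{equation}\label{eq:reset}
d(v,f_i(v))\le2\tau\qquad\text{for all }v\in W_i .
\end{equation}
This is clear for $i=0$. Let $i\ge1$, let $v\in W_i$ lie in the $i$-block $B$,
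and write $f=f_{i-1}$. We claim that $W_{i-1}\cap B\subseteq M(f(v))$. Take
$u\in W_{i-1}\cap B$. By induction, $d(v,f(u))\le3\tau$ and
$d(f(v),f(u))\le5\tau$. There are two ways in which $u$ could be missing from
$M(f(v))$.
\begin{itemize}
\item $f(u)\notin R(f(v))$. Then $R(f(v))$ consists of $m$ points within
$5\tau$ of $f(v)$, and so within $7\tau$ of $v$. Each such point $y'$ belongs
to its own fiber, so $F(y')$ contains a point at distance zero from $y'$. Thus
$M(f(v))$ contains $m$ points within $7\tau$ of $v$.
\item $f(u)\in R(f(v))$ but $u\notin F(f(u))$. Then $F(f(u))\subseteq M(f(v))$
consists of $m$ points within $2\tau$ of $f(u)$, and so within $5\tau$ of $v$.
\end{itemize}
In both cases $v$ is crowded, a contradiction. This proves the claim.

Since $4^i\le m$, the claim shows that after Step 2(c) the set $\Near(v)$
contains at least $4^i$ points within $\tau$ of $v$. Hence all of $L(v)$ is
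within $\tau$ of $v$, and Lemma~\ref{lem:pack} gives~\eqref{eq:reset}. For
$i=t$ the same argument shows that every point of $W_t$ is crowded, so
$W_t=\emptyset$. Counting the points discarded in each round, we obtain
\[
|W_0|\le\sum_{i=1}^t4^i\left(\frac{n}{8^iK}+1\right)\le\frac nK+2m .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:reduce}
Let $m$ be a power of $4$ with $4\le m\le n/(8K)$. In time $O(n(K+m^3))$ one
can find a set $X'$ of at most $3n/m$ copies of points of $X$ such that the
originals of any $(\beta,6K)$-net of $X'$ form a $(29\beta+14,K)$-net of $X$.
\end{corollary}
\begin{proof}
Let $f$ be the output of \texttt{Compress}$(X,4K,m)$. Cut each fiber
$f^{-1}(y)$ into as few chunks of at most $m$ points as possible, and put one
copy of $y$ in $X'$ for each chunk. Then $|X'|\le n/m+|f(X)|\le3n/m$.

Let $|W|>n/K$ and $\tau=\diam(W)$. At most $n/(4K)+2m\le n/(2K)$ points of $W$
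are moved more than $14\tau$ by $f$. The other points of $W$ meet more than
$n/(2Km)\ge|X'|/(6K)$ chunks. The copies for these chunks form a set $W'$ of
diameter at most $29\tau$, each of whose points is within $14\tau$ of $W$. A
$(\beta,6K)$-net of $X'$ has a point within $29\beta\tau$ of $W'$.
\end{proof}

A constant number of compressions leaves few enough points to run
\texttt{Cover} with a large value of $s$.

\begin{theorem}\label{thm:net}
For every $\Delta\ge\max\{K,\log n\}$, a deterministic algorithm finds an
$(\alpha,K)$-net of $X$ with fewer than $K$ points and
$\alpha=O(1+\log n/\log\Delta)$ in time $O(n\Delta)$.
\end{theorem}
\begin{proof}
Let $m_0$ be the least power of $4$ that is at least $3\Delta^{1/3}$. Put
$X_0=X$ and $K_j=6^jK$. As long as $j<12$ and $|X_j|\ge32K_j$, obtain
$X_{j+1}$ by applying Corollary~\ref{cor:reduce} to $X_j$ and $K_j$, where $m$
is the largest power of $4$ not exceeding $\min\{m_0,|X_j|/(8K_j)\}$. Each step
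takes $O(n\Delta)$ time. A step with $m<m_0$ has $m>|X_j|/(32K_j)$, and hence
$|X_{j+1}|<96K_j<32K_{j+1}$.

Let $X_j$ be the last set produced. If $|X_j|<32K_j$, we use $X_j$ as a
$(0,K_j)$-net of itself. Otherwise $j=12$ and every step used $m_0$, so
$|X_j|\le n/\Delta^4$. We then apply Lemma~\ref{lem:cover} to $X_j$ and $K_j$
with $s=\Delta$. This takes time
$O(n\Delta^{-4}\cdot K\Delta\log^3(2n))=O(nK)$.

In either case we have a $(\beta,K_j)$-net of $X_j$ with $O(K)$ points, where
$\beta=O(1+\log n/\log\Delta)$. By at most twelve applications of the guarantee
in Corollary~\ref{cor:reduce}, its originals form an $(O(\beta+1),K)$-net of
$X$. Corollary~\ref{cor:prune} brings the size below $K$ in $O(nK)$ further
time.
\end{proof}

\section{Maintaining Centers}

We now turn to updates. We first give two known algorithms, one for small $k$
and one for small point sets. We then use nets to reduce the general problem
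to the second of these.

\subsection{Small Instances}

\begin{lemma}[after \cite{BEFHJMW23}]\label{lem:tree}
There is a deterministic algorithm with ratio $4k$ and worst-case update time
$O(k^2\log n)$.
\end{lemma}
\begin{proof}
Keep the present points in distinct leaves of a binary tree of depth
$\ceil{\log n}$. Each internal node stores at most $k$ points, chosen from
those stored at its children by repeatedly taking a point farthest from the
ones already chosen. The root holds the output. An update recomputes one path,
in $O(k^2)$ time per node.

If a point is left out at some node and is at distance $r$ from the chosen
points, then there are $k+1$ present points at pairwise distance at least $r$.
Hence $r\le2\OPT$. Every present point is therefore joined to an output point
by a chain of present points with steps of length at most $2\OPT$. A chain with
the fewest steps contains at most two points of each optimal cluster, so it has
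fewer than $2k$ steps.
\end{proof}

\begin{lemma}[\cite{FS25,GS26}]\label{lem:small}
Let $Y$ be an initially empty dynamic set of at most $N$ points. One can
deterministically maintain $C\subseteq Y$ with $|C|\le k$, together with its
cost $\rho$ on $Y$, so that either $\rho=0$ or $Y$ contains $k+1$ points at
pairwise distance at least $\rho/25$. Each update takes $O(N\log(2k))$ time and
changes $O(1)$ centers.
\end{lemma}
\begin{proof}
We keep $|C|=\min\{k,|Y|\}$, a radius $r$ that is initially $0$, and a
partition of $Y$ into parts $Q(c)$ for $c\in C$. A part may be empty and need
not contain its center. Each center is \emph{regular}, \emph{extended} or a
\emph{zombie}, and the following invariants hold.
\begin{itemize}
\item[(i)] Any two centers are at distance at least $r/5$.
\item[(ii)] The part $Q(c)$ lies within distance $r$, $2r$ or $5r$ of $c$
according as $c$ is regular, extended or a zombie. Every part has diameter at
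most $4r$.
\item[(iii)] A zombie is at distance more than $r$ from every other center, and
any two extended centers are at distance more than $r$.
\end{itemize}
An inserted point forms a new part with no center, called the \emph{orphan}. A
deleted point leaves its part. If the deleted point is a center $c$, it also
leaves $C$, and $Q(c)$ becomes the orphan. We then perform three steps.

\emph{Step 1: if there is an orphan $Q_0$.} Call a point \emph{far} if its
distance from $C$ exceeds $r$, and fix a nearest center for every other point.
Draw an arrow from a part $Q$ to $Q(c)$ if $c$ is a zombie and is the nearest
center of a point of $Q$ that is not far. Search along the arrows from $Q_0$.

Suppose that a simple path $Q_0,Q(c_1),\ldots,Q(c_j)$, possibly with $j=0$,
ends in a part containing a far point $x$. Add $x$ to $C$ as a zombie, and give
the parts of the path to $c_1,\ldots,c_j,x$ in this order. Each part has
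diameter at most $4r$ and has a point within $r$ of its new center, so (ii)
holds. Since $x$ was far, (i) and (iii) hold.

If no reached part contains a far point, reassign all points of the reached
parts to their nearest centers, and declare the reached zombies regular. Each
of these points goes to a center within distance $r$ that is now regular or
extended. The invariants again hold.

\emph{Step 2: if $|C|=k+1$.} Let $\delta$ be the least distance between two
centers. If $\delta>r$, replace $r$ by $\max\{5r,\delta\}$ and declare all
centers regular, which preserves the invariants. Now some two centers $c,c'$
are within distance $r$. By (iii) neither is a zombie, and we may assume that
$c$ is regular. If some extended center is within $r$ of $c$, add $Q(c)$ to its
part and remove $c$ from $C$. Otherwise $c'$ is regular as well. In this case
add $Q(c')$ to $Q(c)$, remove $c'$ from $C$, and declare $c$ extended. In both
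cases the merged part lies within $2r$ of its center, and (iii) is preserved.

\emph{Step 3: if $|C|<\min\{k,|Y|\}$.} Only one center can be missing. Let
$x\in Y\setminus C$ be farthest from $C$. If $d(x,C)\le r$, lower $r$ to
$d(x,C)$, assign every point to its nearest center, and declare all centers
regular. In either case, add $x$ as a regular center with an empty part. Its
distance from the old centers is at least $r$, and is more than $r$ if any
zombie remains. So the invariants hold.

After these steps $\rho\le5r$. If $\rho>0$, then $|C|=k$, and $C$ together with
a farthest point has pairwise distances at least
$\min\{r/5,\rho\}\ge\rho/25$. Only $O(1)$ centers change. Each point stores its
distances to the centers in a balanced search tree, and updating these trees
takes $O(N\log(2k))$ time. They give each point its nearest center and each
center its nearest other center. With this information the three steps take
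$O(N)$ time.
\end{proof}

\subsection{The General Algorithm}

Fix $\Delta\ge k+\log n$. We will maintain a set $Y\subseteq P$ of
$O(k\log n)$ points such that every present point is close to $Y$. To do so we
cover $P$ by \emph{groups} of small diameter and keep a point of each group.

Let $p_j=2^{j+2}k$, and let $J$ be the least $j\ge0$ with $20p_j\ge n$. For each
level $0\le j\le J$, a \emph{run} starts at every time $s$ divisible by $p_j$
and ends at time $s+p_j$. It takes a set $U\subseteq P_s$ and splits it into
groups and a \emph{remainder} $A$, as in Figure~\ref{fig:run}. Runs with
$s\le0$ have empty input and require no work. A run is \emph{current} at time
$t$ if $s+p_j\le t\le s+4p_j$. In addition, each point inserted during the last
$2p_0$ updates forms a singleton group. These singletons and the groups of the
current runs are the \emph{current groups}.

\begin{figure}[ht]
\algbox{
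\underline{Algorithm \texttt{Run}$(j,s)$}:
\texttt{// Returns groups, a remainder $A$ and a radius $r$.}
\begin{enumerate}
\item \textbf{if} $j=J$, let $U=P_s$.
\item \textbf{else} let $s'$ and $A'$ be the start time and the remainder of the
last run of level $j+1$ that has ended by time $s$. Let $U$ consist of the
points of $P_s$ that belong to $A'$ or were inserted after time $s'$.
\item \textbf{if} $j=0$, return the singletons of $U$ as groups, with
$A=\emptyset$ and $r=0$.
\item \textbf{if} $|U|\le8p_j$, return no groups, with $A=U$ and $r=0$.
\item Find an $(\alpha,10k)$-net $S$ of $U$ by Theorem~\ref{thm:net}, with
parameter $10\Delta$.
\item Let $A$ be the $8p_j$ points of $U$ farthest from $S$. Group the points of
$U\setminus A$ by their nearest point of $S$. Return these groups, $A$, and
$r=\max_{v\in U\setminus A}d(v,S)$.
\end{enumerate}}
\caption{The run of level $j$ that starts at time $s$.}\label{fig:run}
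\end{figure}

Here $\alpha=O(1+\log n/\log\Delta)$. In Step 2 we have $|A'|\le8p_{j+1}$ and
$s-s'<2p_{j+1}$, so $|U|\le20p_j$. The same bound holds at level $J$ by the
choice of $J$. Consequently every run has at most $80k$ groups.

\begin{lemma}\label{lem:groups}
At every time $t$, each point of $P_t$ lies in a current group. Each current
run has radius $r\le(2\alpha+2)\OPT_t$, and its groups have diameter at most
$2r$.
\end{lemma}
\begin{proof}
Put $s_{-1}=t$. For $j=0,\ldots,J$, let $s_j$ be the start time of the last run
of level $j$ that has ended by time $s_{j-1}$. Denote the input and the
remainder of this run by $U_j$ and $A_j$. Since $p_j\le s_{j-1}-s_j<2p_j$, we
have
\[
p_j\le t-s_j<2(p_0+\cdots+p_j)<4p_j ,
\]
so all of these runs are current.

Let $v\in P_t$. If $v$ was inserted after time $s_0$, its singleton group is
current. Otherwise $v\in P_{s_0}$. Whenever $v\in P_{s_j}\setminus U_j$, Steps 1
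and 2 show that $j<J$, that $v\in P_{s_{j+1}}$, and that $v\notin A_{j+1}$.
Hence $v\in U_j$ for some $j$. For the least such $j$ we have $v\notin A_j$,
using $A_0=\emptyset$ when $j=0$. So $v$ lies in a group of that run.

For the second assertion, only runs that reach Step 6 need an argument. Let $Z$
be an optimal set of centers at time $t$. By Lemma~\ref{lem:serve}, at most
$|U|/10\le2p_j$ points of $U$ violate $d(v,S)\le(2\alpha+2)d(v,Z)$. At most
$4p_j$ points have been deleted since the run started. Since $|A|=8p_j$, some
$v\in A\cap P_t$ satisfies the inequality. For this point,
\[
r\le d(v,S)\le(2\alpha+2)\,d(v,Z)\le(2\alpha+2)\OPT_t .
\]
Finally, each group lies within distance $r$ of a single point of $S$.
\end{proof}

It remains to spread the work evenly over the updates and to choose $Y$ so that
it changes slowly.

\begin{lemma}\label{lem:kernel}
In worst-case time $O(\Delta\log n)$ per update one can perform all runs and
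maintain a set $Y\subseteq P$ of $O(k\log n)$ points that meets every current
group containing a present point. Each update changes $O(1)$ points of $Y$.
\end{lemma}
\begin{proof}
We record the insertion and deletion time of each point and keep a log of the
updates. The input of a run of level $j<J$ can then be assembled from $A'$ and
the log in $O(p_j)$ time. At level $J$ we assemble it in the same way from the
input of the preceding run. By Theorem~\ref{thm:net}, a whole run of level $j$
takes $O(p_j\Delta)$ time. We spread this work over its first $p_j/2$ updates,
at a cost of $O(\Delta)$ per level and update.

A group is \emph{opened} before it becomes current and is \emph{closed}
afterwards. Call time $t$ a \emph{slot} of level $j$ if
$t\equiv2^j\pmod{2^{j+1}}$. No time is a slot of two levels. The second half of
a run contains $k$ slots of its level, and in each of them we open up to $80$ of
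its groups. We close them at the same rate in the slots of
$(s+4p_j,s+5p_j]$. The singleton of an inserted point is opened at once and
closed $2p_0$ updates later. In this way all current groups are open,
$O(k\log n)$ groups are open at any time, and each update opens or closes $O(1)$
groups.

Each group keeps a doubly linked list of its present members, and each point
keeps pointers to its occurrences in these lists. The lists of a run are built
during its first half and are discarded gradually in the $p_j$ updates after
its groups are closed. A point therefore occurs in $O(\log n)$ lists, from which
it is removed when it is deleted.

Consider the bipartite graph joining each open group to its present members. We
maintain a maximal matching in it and let $Y$ be the set of matched points. Then
$|Y|=O(k\log n)$, and by maximality $Y$ meets every open group that has a
present member. Each update adds or removes $O(1)$ vertices of this graph. After
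one such change, maximality is restored by looking for an unmatched neighbor of
the new vertex, or of the former mate of the removed vertex. For a point this
takes $O(\log n)$ time. For a group we scan at most $|Y|+1$ members. Each change
affects at most two points of $Y$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $\Delta\ge k+\log n$ there is a deterministic fully dynamic
$k$-center algorithm with ratio $O(1+\log n/\log\Delta)$ and worst-case update
time $O((\Delta+k\log k)\log n)$. It changes $O(1)$ centers per update and
maintains an estimate with the same ratio.
\end{theorem}
\begin{proof}
Run the algorithm of Lemma~\ref{lem:small} on the set $Y$ of
Lemma~\ref{lem:kernel}, and output its centers $C$. An update of $P$ causes
$O(1)$ updates of $Y$. Each takes $O(k\log n\log(2k))$ time and changes $O(1)$
centers. This gives the bounds on time and on changes.

Among any $k+1$ present points, two are within $2\OPT$ of each other. So the
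cost of $C$ on $Y$ satisfies $\rho\le50\OPT$. Let $r^*$ be the largest radius of
the $O(\log n)$ current runs. By Lemmas~\ref{lem:groups} and~\ref{lem:kernel},
every present point is within $2r^*$ of $Y$. Therefore
\[
\OPT\le\max_{v\in P}d(v,C)\le\rho+2r^*\le(4\alpha+54)\OPT ,
\]
and $\rho+2r^*$ serves as the estimate.
\end{proof}

\begin{corollary}
Let $0<\varepsilon\le1$ and $k\ge n^\varepsilon$. There is a deterministic
algorithm with ratio $O(1/\varepsilon)$ and worst-case update time
$O(k\log^2n)$.
\end{corollary}

Distances to deleted points are queried only by runs in progress. If such
queries are forbidden, each run can be computed in full at its start time, and
the same bounds hold with amortized update time.

\section{Lower Bounds}\label{sec:lb}

We now show that Theorem~\ref{thm:main} and Lemma~\ref{lem:tree} together give
the best possible ratio. The adversary pretends that points about which little
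is known are at distance $1$ from each other. It commits to at most one such
distance per query, and it deletes points that are involved in too many
commitments. In the end all its answers are explained by a graph of small
degree, and it remains free to add any edges between present points.

For a graph $G$, let $\dist_G$ denote its shortest-path distance, which may be
infinite. For an integer $h\ge1$ the function $d_G=\min\{\dist_G,h\}$ is a
metric.

\begin{lemma}\label{lem:adversary}
Let $T\ge k$, and suppose that $h=\floor{\log n/\log(8T)}-1$ is at least $1$.
Let $\mathcal A$ be a deterministic algorithm that makes at most $2nT$ queries
on every sequence of at most $2n$ updates. Then there are a sequence of $n$
insertions followed by deletions, leaving a set $P$, and a graph $H$ on the $n$
inserted points, with the following properties.
\begin{itemize}
\item[(a)] For every set $C$ of at most $k$ points, some $v\in P$ has
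$\dist_H(v,C)\ge h$.
\item[(b)] On this sequence, $\mathcal A$ behaves identically under all metrics
$d_G$ for which $G$ is obtained from $H$ by adding edges between points of $P$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $D=8T$. We build $H$ as the algorithm runs, and each inserted point starts
as an isolated vertex. A point is \emph{free} if its degree in $H$ is less than
$D$. Let $\Gamma$ be the union of $H$ and the complete graph on the free points.
We insert $n$ points. Then, as long as some present point is not free, we delete
such a point. Deleted points remain vertices of both graphs.

A query $(u,v)$ is answered by $d_\Gamma(u,v)$. If the answer is less than $h$,
we also add to $H$ the edges of a shortest path from $u$ to $v$ in $\Gamma$. The
free points form a clique of $\Gamma$, so this path contains at most two of
them. Hence at most one edge is new to $H$, and it joins two free points. All
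degrees in $H$ therefore stay at most $D$.

Distances in $\Gamma$ never decrease. A query can only remove edges from
$\Gamma$, and an insertion adds a vertex whose neighbors already form a clique.
Now take any graph $G$ with $H\subseteq G\subseteq\Gamma$ at some moment. For a
pair that was queried earlier, $G\subseteq\Gamma$ shows that $d_G$ is at least
the answer given, and $H\subseteq G$ shows that it is at most that answer. Thus
$d_G$ agrees with all answers so far.

In particular the answers are always consistent with a metric, so $\mathcal A$
makes at most $2nT$ queries. Then $H$ has at most $2nT$ edges, and at most
$4nT/D=n/2$ points are not free. When the deletions stop, $P$ is exactly the set
of free points, and $|P|\ge n/2$. This proves (b). For (a), the number of
vertices within distance $h-1$ of $C$ in $H$ is at most
\[
k(1+D+\cdots+D^{h-1})\le kD^h\le D^{h+1}/8\le n/8<|P| .\qedhere
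\]
\end{proof}

\begin{theorem}\label{thm:lb}
Let $T\ge k$ and $h=\floor{\log n/\log(8T)}-1$. A deterministic fully dynamic
$k$-center algorithm that makes at most $T$ queries per update, amortized, has
ratio at least $\min\{k-1,h\}$. Any estimate maintained deterministically with
this many queries has ratio at least $h$.
\end{theorem}
\begin{proof}
We may assume $h\ge1$ and apply Lemma~\ref{lem:adversary}. Let $C$ be the final
set of centers, and choose $v\in P$ with $\dist_H(v,C)\ge h$. Put
$\ell=\min\{k-1,h\}$, and give each point $u$ the \emph{layer}
$\min\{\dist_H(v,u),\ell\}$. Form $G$ from $H$ by joining every two points of
$P$ that lie in the same layer. By (b), the algorithm outputs $C$ under the
metric $d_G$.

There are at most $\ell+1\le k$ layers. Taking one present point from each layer
that has one shows that $\OPT\le1$. On the other hand, $v$ is in layer $0$, all
of $C$ is in layer $\ell$, and the layers of adjacent vertices of $G$ differ by
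at most one. Hence $d_G(v,C)\ge\ell$.

For estimates, the choice $G=H$ gives $\OPT\ge h$ by (a), while joining all
pairs of $P$ gives $\OPT\le1$. By (b), the estimate is the same in both cases.
\end{proof}

The proof uses determinism only to fix the input in advance. A metric-adaptive
adversary can play the same strategy against a randomized algorithm that always
respects the query bound. Combining our results gives the tradeoff announced in
the introduction.

\begin{corollary}\label{cor:tight}
There is an absolute constant $c$ such that the following holds for all
$k\le n$ and $T\ge ck\log^2n$. The best ratio of a deterministic fully dynamic
$k$-center algorithm with update time $T$, whether worst-case or amortized, is
\[
\Theta\!\left(\min\left\{k,\ 1+\frac{\log n}{\log T}\right\}\right).
\]
The best ratio of an estimate is $\Theta(1+\log n/\log T)$.
\end{corollary}
\begin{proof}
Every ratio is at least $1$, so the lower bounds follow from
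Theorem~\ref{thm:lb}. For the upper bounds, apply Theorem~\ref{thm:main} with
$\Delta=\floor{T/(c'\log n)}$, where $c'$ is a sufficiently large constant. If
$c$ is large enough compared with $c'$, then $\Delta\ge2k\log n\ge k+\log n$,
and the update time is $O(\Delta\log n)\le T$. Also $T=O(\Delta^2)$, so the
ratio is $O(1+\log n/\log T)$. Finally, if the minimum is attained by $k$, then
$k=O(\log n)$, and Lemma~\ref{lem:tree} gives ratio $4k$ in time
$O(k\log^2n)\le T$.
\end{proof}

\section{Conclusions}

We have determined, up to a constant factor, the best deterministic ratio for
fully dynamic $k$-center at every $k$ and every update time above
$ck\log^2n$. At nearly optimal update time this ratio is not monotone in $k$.
It grows linearly until $k$ reaches about $\log n/\log\log n$, and falls back to
a constant when $k$ is polynomial in $n$. The fall is due to
Lemma~\ref{lem:compress}, which shows that a recursion on representatives need
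not accumulate error if the original points are compared again along the way.

The constant in our upper bound is large, mainly because of the repeated
compression in Theorem~\ref{thm:net}, and we have not tried to reduce it. The
following questions remain.
\begin{enumerate}
\item Does the same tradeoff hold down to update time $O(k)$? Our nets can be
found at this cost per point when $k\ge\log n$, but we maintain $O(\log n)$
levels of them.
\item What is the best constant ratio at update time $\tilde O(k)$ for a given
exponent, such as $k=\sqrt n$?
\item For $k<\log n/\log\log n$, can ratio $O(k)$ be maintained in
polylogarithmic time while changing only $O(1)$ centers per update?
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem{AFHN15}
M.~Ajtai, V.~Feldman, A.~Hassidim, and J.~Nelson.
Sorting and selection with imprecise comparisons.
\emph{ACM Transactions on Algorithms}, 12(2), 2015.

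\bibitem{BS07}
S.~Baswana and S.~Sen.
A simple and linear time randomized algorithm for computing sparse spanners in
weighted graphs.
\emph{Random Structures \& Algorithms}, 30(4), 2007.

\bibitem{BEFHJMW23}
M.~Bateni, H.~Esfandiari, H.~Fichtenberger, M.~Henzinger, R.~Jayaram,
V.~Mirrokni, and A.~Wiese.
Optimal fully dynamic $k$-center clustering for adaptive and oblivious
adversaries.
In \emph{SODA}, 2023. arXiv:2303.11843.

\bibitem{BCFLP25}
S.~Bhattacharya, M.~Costa, E.~Farokhnejad, S.~Lattanzi, and N.~Parotsidis.
Almost optimal fully dynamic $k$-center clustering with recourse.
In \emph{ICML}, 2025.

\bibitem{BCLP23}
S.~Bhattacharya, M.~Costa, S.~Lattanzi, and N.~Parotsidis.
Fully dynamic $k$-clustering in $\tilde O(k)$ update time.
In \emph{NeurIPS}, 2023.

\bibitem{BFPRT73}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan.
Time bounds for selection.
\emph{Journal of Computer and System Sciences}, 7(4), 1973.

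\bibitem{CDG06}
T.-H.~H. Chan, M.~Dinitz, and A.~Gupta.
Spanners with slack.
In \emph{ESA}, 2006.

\bibitem{CGS18}
T.-H.~H. Chan, A.~Guerquin, and M.~Sozio.
Fully dynamic $k$-center clustering.
In \emph{WWW}, 2018.

\bibitem{Chang22}
C.-L. Chang.
Deterministic metric $1$-median selection with very few queries.
arXiv:2201.01436, 2022.

\bibitem{CCFM04}
M.~Charikar, C.~Chekuri, T.~Feder, and R.~Motwani.
Incremental clustering and dynamic information retrieval.
\emph{SIAM Journal on Computing}, 33(6), 2004.

\bibitem{CF25}
M.~Costa and E.~Farokhnejad.
Deterministic $k$-median clustering in near-optimal time.
In \emph{ICALP}, 2025. arXiv:2504.15115.

\bibitem{DCL11}
W.~Dong, M.~Charikar, and K.~Li.
Efficient $k$-nearest neighbor graph construction for generic similarity
measures.
In \emph{WWW}, 2011.

\bibitem{FS25}
S.~Forster and A.~Skarlatos.
Dynamic consistent $k$-center clustering with optimal recourse.
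In \emph{SODA}, 2025.

\bibitem{Gonzalez85}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoretical Computer Science}, 38, 1985.

\bibitem{GS26}
M.~Grilnberger and A.~Skarlatos.
Adaptive fully dynamic $k$-center clustering with (near-)optimal worst-case
guarantees.
arXiv:2604.01726, 2026.

\bibitem{GMMO00}
S.~Guha, N.~Mishra, R.~Motwani, and L.~O'Callaghan.
Clustering data streams.
In \emph{FOCS}, 2000.

\bibitem{MP04}
R.~R. Mettu and C.~G. Plaxton.
Optimal time bounds for approximate clustering.
\emph{Machine Learning}, 56, 2004.

\bibitem{MG82}
J.~Misra and D.~Gries.
Finding repeated elements.
\emph{Science of Computer Programming}, 2(2), 1982.

\bibitem{MPPP26}
S.~Moretti, P.~Pellizzoni, A.~Pietracaprina, and G.~Pucci.
Dynamic $k$-center clustering with lifetimes.
arXiv:2603.23348, 2026.

\bibitem{Overmars83}
M.~H. Overmars.
\emph{The Design of Dynamic Data Structures}.
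Springer, 1983.

\bibitem{RTZ05}
L.~Roditty, M.~Thorup, and U.~Zwick.
Deterministic constructions of approximate distance oracles and spanners.
In \emph{ICALP}, 2005.

\bibitem{STA97}
D.~B. Shmoys, \'E.~Tardos, and K.~Aardal.
Approximation algorithms for facility location problems.
In \emph{STOC}, 1997.

\end{thebibliography}

\end{document}
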